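\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Quantum Limit to the Detection of Non--Newtonian Gravity under Continuous Position Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well any quantum experiment can detect a Yukawa correction to gravity when the position of the test particle is continuously monitored, part of the output is lost, and the Newtonian background is unknown. The optimum is taken over all states, quantum memories and feedback. When the range of the force is long and the monitoring resolves the apparatus, we obtain the optimal Fisher information, including its constant, throughout the crossover from linear to quadratic growth in time. It is given by a single universal function, the same above the Earth's surface and inside a spherical cavity. Error--corrected interferometers with three or four arms attain it and do not respond to the Newtonian background. The function lies strictly below the sharpest general bound of noisy quantum metrology, which is therefore not attainable in the crossover.
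\end{abstract}

\section{Introduction}

General relativity agrees with all tests made so far in the solar system and in binary pulsars [1]. These tests leave room for an additional force of finite range, such as a light scalar field would produce. Following Fujii [2], one describes it by the potential energy
\begin{equation}
-G\,\frac{mM}{r}\left(1+\alpha e^{-r/\lambda}\right).
\end{equation}
The bounds on $\alpha$ and $\lambda$ are reviewed in [3, 4]. At laboratory and geophysical ranges they come mostly from classical test bodies. Null tests of Gauss's law [5] are of particular interest, since they need little knowledge of the Newtonian field.

Camacho [6] proposed two quantum tests. The first is an interferometer like that of Colella, Overhauser and Werner (COW) [7]. In the second the height of the particle is monitored continuously, as described by Mensky's restricted path integral [8]. He argued that $\alpha$ and $\lambda$ enter both interference patterns. Many quantum tests have been analyzed since, with free particles [9, 10], quantum reflection [11] and optical tweezers [12]. Each of these works treats a chosen apparatus.

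The best that any apparatus can do is a question of quantum metrology. Under Markovian noise the optimal Fisher information $F$ grows at long times like $T$ or like $T^2$. The first case occurs when the signal lies in the Lindblad span, that is, the span of the identity, the noise operators, their adjoints and their pairwise products [13, 14]. Error correction attains both asymptotic coefficients [14, 15], and unknown background fields can be included [16, 17]. For intermediate times there are upper bounds [18--20]. The sharpest efficiently computable one that we know of is the differential inequality of [19, 20], which is tight at short and at long times. The optimum in between is known only through bounds and numerical values, even for a dephasing qubit [21].

The Yukawa problem lies in this intermediate regime. Let $a\ll\lambda$ be the size of the apparatus. The leading non--Newtonian term is quadratic in the position and lies in the Lindblad span. The next term is smaller by a factor $\varepsilon$, a power of $a/\lambda$, and does not lie in it. For the parameters suggested in [6] both terms matter.

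In this work we solve the problem through the whole crossover. Let $\gamma$ be the strength of the unread part of the monitoring, and $\Omega$ the frequency shift, per unit $\alpha$, due to the quadratic term. We prove that
\begin{equation}\label{main}
F=4\left(\frac{\Omega}{\varepsilon\gamma a^2}\right)^2 f(\tau)\,[1+o(1)],
\qquad \tau=\varepsilon^2\gamma a^2T,
\end{equation}
as $\varepsilon\to0$ and $\gamma a^2T\to\infty$, at any relative rates. The function $f$ is the value of a problem in one real variable, and we give it in closed form up to a shift of less than $0.143$ in $\tau$. We first construct the interferometers. Afterwards we introduce the monitoring, compute what they achieve, and show that nothing does better.

\section{Non--Newtonian Gravity--Induced Interference}

Let $\alpha U$ be the Yukawa potential per unit mass, and put $u=mU/\hbar$. We consider two geometries.

\emph{Geometry E} is that of [6]. The potential depends only on the height $l$ above the ground, and the particle stays in $|l-l_0|\le a$. For $\lambda$ much smaller than the Earth's radius $R$, integration of (1) over a half--space of density $\rho$ gives the standard result [3]
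\begin{equation}\label{earth}
U(l)=-2\pi G\rho\lambda^2e^{-l/\lambda}.
\end{equation}
Ref.~[6] instead treats the Earth as a point and expands $e^{-r/\lambda}$ in powers of $r/\lambda$ at $r\simeq R$. That requires $\lambda\gg R$, so its estimates for $\lambda=10$--$100$\,m do not apply, and we use (\ref{earth}). We regard the acceleration $g$ as unknown and the small Newtonian curvature as known. The unknown potentials then form the space $\mathcal N$ of affine functions of $l$. We put $x=(l_0-l)/a$.

\emph{Geometry C} needs no assumption about the Newtonian field. The particle stays within a distance $a$ of the centre of a spherical cavity, of radius $R_c>a$, in homogeneous rock. Then
\begin{equation}
U(r)=U(0)\,\frac{\sinh(r/\lambda)}{r/\lambda},\qquad
U(0)=-4\pi G\rho\lambda(\lambda+R_c)e^{-R_c/\lambda}.
\end{equation}
Here $\mathcal N$ consists of all functions harmonic in the cavity, and $x$ is the position vector divided by $a$.

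In both cases $|x|\le1$, and we write $s=|x|^2$. Up to an element of $\mathcal N$,
\begin{equation}\label{expand}
u=\Omega\left[s+\varepsilon u_1+O(\varepsilon^2)\right],
\end{equation}
where
\begin{equation}\label{params}
\begin{array}{llll}
\text{E:}&\ \Omega=\dfrac{mU(l_0)a^2}{2\hbar\lambda^2},&\ \varepsilon=\dfrac{2a}{3\lambda},&\ u_1=\dfrac{x^3}{2};\\[3mm]
\text{C:}&\ \Omega=\dfrac{mU(0)a^2}{6\hbar\lambda^2},&\ \varepsilon=\dfrac{a^2}{20\lambda^2},&\ u_1=s^2.
\end{array}
\end{equation}

Suppose that the two components of a superposition are held in position distributions $\mu_+$ and $\mu_-$, and let $\langle\cdot\rangle_\pm$ denote the corresponding averages. If $\phi\in\mathcal N$ is the unknown Newtonian potential, multiplied by $m/\hbar$, the interference term is
\begin{equation}
\cos\left\{T\left(\langle\phi+\alpha u\rangle_+-\langle\phi+\alpha u\rangle_-\right)\right\}.
\end{equation}
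In the COW experiment each distribution sits at one height. The Yukawa phase can then be imitated exactly by a change of $g$.

We remove this ambiguity by matching moments, as is done for spatially correlated noise in [16, 22]. Let $\delta_x$ be a point mass and $\omega_r$ the uniform distribution on the sphere $|x|=r$. For $0\le\theta_-\le\theta_+\le1$ we take
\begin{equation}\label{arms}
\begin{array}{lll}
\text{E:}&\ \mu_+=\dfrac{\theta_+\delta_{1}+\delta_{-\theta_+}}{1+\theta_+},&\
\mu_-=\dfrac{\theta_-\delta_{-1}+\delta_{\theta_-}}{1+\theta_-};\\[3mm]
\text{C:}&\ \mu_+=(1-\theta_+)\delta_0+\theta_+\omega_1,&\ \mu_-=\omega_{\sqrt{\theta_-}}.
\end{array}
\end{equation}
The first interferometer has four horizontal arms. The second has a central arm and two shells. With $n=1$ in E and $n=3$ in C,
\begin{equation}\label{moments}
\langle x_i\rangle_\pm=0,\qquad
\langle x_ix_j\rangle_\pm=\frac{\theta_\pm}{n}\delta_{ij},\qquad
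\langle\phi\rangle_+=\langle\phi\rangle_-\quad(\phi\in\mathcal N).
\end{equation}
In C the last relation is the mean value property of harmonic functions.

Furthermore, $\langle x^3\rangle_\pm=\pm\theta_\pm(1-\theta_\pm)$ in E, while $\langle s^2\rangle_+=\theta_+$ and $\langle s^2\rangle_-=\theta_-^2$ in C. In both geometries the signal therefore obeys
\begin{equation}\label{Delta}
\Delta\equiv\frac{\langle u\rangle_+-\langle u\rangle_-}{\Omega}
\ge(1-\varepsilon)(\theta_+-\theta_-)+\varepsilon\theta_+(1-\theta_+)-C\varepsilon^2 .
\end{equation}
Throughout, $C$ denotes constants independent of $\varepsilon$, which is assumed small.

The distributions (\ref{arms}) are singular. We may contract them slightly and convolve them with a narrow rotationally symmetric density. This preserves (\ref{moments}), with arbitrarily small changes of $\theta_\pm$ and $\Delta$. They may thus be treated as densities of normalized wave functions $\psi_\pm$.

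\section{Quantum Measurements}

We now monitor the height in E, and all three coordinates in C. In the restricted path integral [8], an output $y(t)$ for the position $X(t)$ contributes the weight
\begin{equation}
\exp\left\{-\kappa\int|X(t)-y(t)|^2dt\right\}.
\end{equation}
A resolution $\ell$ over a time $T$ corresponds to $\kappa=2/(T\ell^2)$, as in [6]. A detector of efficiency $\eta<1$ is described by two such weights, of strengths $\eta\kappa$ and $\gamma=(1-\eta)\kappa$, and only the first output is read. Integration over the second gives the term
\begin{equation}\label{lind}
\dot\varrho=-\frac{\gamma}{2}\sum_i[X_i,[X_i,\varrho]]
\end{equation}
in the master equation. Environmental decoherence of this form can be included in $\gamma$.

A \emph{protocol} consists of finitely many waiting periods, of total length $T$, during which the potential $\phi+\alpha u$ and the monitoring act. Between them any instantaneous operation may be applied to the particle and to a noiseless memory. It may depend on earlier outputs, but not on $\alpha$ or $\phi$, and it must leave the particle in $|x|\le1$. The protocol ends with a measurement with finitely many outcomes.

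We also admit limits of protocols in which the outcome probabilities and their first derivatives converge. Free motion, traps and the compensation of known potentials are included in this way. This is the usual model of fast control [13, 14]. Upper bounds carry over to such limits because the Fisher information is lower semicontinuous.

Let $I(u)$ be the Fisher information of the outcome about $\alpha$, at $\alpha=0$, when the potential is $\alpha u$. Since the Newtonian field is unknown, the figure of merit is
\begin{equation}
F=\sup_{\rm protocols}\ \inf_{h\in\mathcal N}I(u-h).
\end{equation}
An estimate of $\alpha$ that is locally unbiased, whatever the Newtonian field, has variance at least $1/F$.

In the rest of this section time is measured in units of $1/(\gamma a^2)$, and $\alpha$ in units of $\gamma a^2/\Omega$. Thus $\gamma=a=\Omega=1$ and $\tau=\varepsilon^2T$. We have to show that $\varepsilon^2F/4f(\tau)\to1$.

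\medskip\noindent\emph{The crossover function.}
For $w\ge0$ define
\begin{equation}\label{Q}
Q(w)=\max_{0\le\theta\le1}\left[\theta+\sqrt w\,\theta(1-\theta)\right]
=\begin{cases}1,&w\le1,\\[1mm] \dfrac{(1+\sqrt w)^2}{4\sqrt w},&w\ge1.\end{cases}
\end{equation}
The maximum is reached at $\theta(w)=\min\{1,(1+\sqrt w)/(2\sqrt w)\}$. The function $Q$ is nondecreasing and Lipschitz, and $Q\ge\max\{1,\sqrt w/4\}$. Let $S_\tau$ be the flow of $dw/d\tau=Q(w)$.

A \emph{strategy} of duration $\tau$ is a finite sequence of moves of two kinds. In the first, $w$ follows the flow for some time. In the second, called a splitting, $w$ is replaced at once by a nonnegative random variable with finitely many values and mean $w$. Moves may depend on earlier outcomes, and the flow times add up to $\tau$. Let $V(w,\tau)$ be the supremum of the expected final value, starting from $w$, and put
\begin{equation}
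f(\tau)=V(0,\tau).
\end{equation}
The use of splittings to reach a concave envelope is familiar from the theory of repeated games [23].

Define $\hat Q(w)=1+w/27$ for $w\le9$, and $\hat Q=Q$ for $w\ge9$. This function is concave, because $Q(9)=4/3$, $Q'(9)=1/27$ and $Q''<0$ for $w>3$. It dominates $Q$, because for $w\ge1$
\[
1+\frac w{27}-Q(w)=\frac{(\sqrt w-3)^2(4\sqrt w-3)}{108\sqrt w}.
\]
Let $\hat S_\tau$ be its flow. By Jensen's inequality the mean of $w$ under any strategy grows no faster than $\hat S_\tau$. Hence
\begin{equation}\label{DP}
V(S_\delta(w),\tau)\le V(w,\tau+\delta)\le\hat S_\delta(V(w,\tau)).
\end{equation}

An initial splitting shows that $V$ is concave in $w$. Being nonnegative, it is also nondecreasing in $w$. At $w=0$, (\ref{DP}) bounds the slope of $V$ in $w$, since $S_\delta(0)=\delta$ for $\delta\le1$. It also shows that $V$ is locally Lipschitz in $\tau$. Therefore, on bounded intervals of $\tau$ and almost everywhere,
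\begin{equation}\label{HJ}
0\le V_w\le C,\qquad V_\tau\ge Q\,V_w .
\end{equation}

The flow can be integrated. The curve $w_0(\tau)=S_\tau(0)$ equals $\tau$ for $\tau\le1$, and afterwards it is given by
\begin{equation}\label{w0}
\tau=8\sqrt{w_0}-3-16\ln\frac{1+\sqrt{w_0}}2-\frac8{1+\sqrt{w_0}} .
\end{equation}
The flow $\hat S$ runs ahead of $S$ by a time of at most
\[
\int_0^9\left(\frac1Q-\frac1{\hat Q}\right)dw=19-16\ln2-27\ln\frac43<0.143 .
\]
Consequently
\begin{equation}\label{bracket}
w_0(\tau)\le f(\tau)\le w_0(\tau+0.143).
\end{equation}

For small $\tau$ we also have $f\le\hat S_\tau(0)=27(e^{\tau/27}-1)$. Conversely, at short intervals split the value that has accumulated from $0$ into $0$ or $9$, and let the branches at $9$ flow undisturbed. In the limit a fraction $1-e^{-\tau/9}$ of the branches grows at a rate of at least $4/3$, and the rest at rate $1$. These two estimates, together with (\ref{w0}) and (\ref{bracket}), give
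\begin{equation}\label{asym}
f=\tau+\frac{\tau^2}{54}+O(\tau^3)\quad(\tau\to0),\qquad
f=\frac{\tau^2}{64}+\frac\tau2\ln\tau+O(\tau)\quad(\tau\to\infty).
\end{equation}

\medskip\noindent\emph{The monitored interferometer.}
We attach orthogonal memory labels to $\psi_+$ and $\psi_-$ and call the resulting states $|\pm\rangle$. They span a qubit, which we restore after each waiting period of length $\delta$. The restoration combines feedback on a detected output [24] with approximate error correction [15].

Consider first the read output, of strength $k=\eta\kappa/\gamma$. Its Kraus operators can be written as
\[
M_z=\exp\left(\sqrt{k\delta}\,z\cdot x-k\delta s\right),
\]
with $z$ a standard Gaussian vector. Put $N_\pm=\|M_z\psi_\pm\|$. The mean of $N_\pm^2$ over $z$ is one, and $N_\pm=1+O(\delta)$ because $\langle x_i\rangle_\pm=0$. All such errors are Gaussian--integrable in $z$.

There is a unitary $W_z=1+O(\sqrt\delta)$, controlled by the label, that maps $M_z\psi_\pm$ to $N_\pm\psi_\pm$. We apply it at the end of the period. The remaining evolution is $1+O(\delta)$ and commutes with $M_z$, so moving $W_z$ next to $M_z$ costs only $O(\delta^{3/2})$. The pair $W_zM_z$ multiplies the coherence of the qubit by
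\[
\mathbb E\,N_+N_-=1-\tfrac12\mathbb E(N_+-N_-)^2=1-O(\delta^2).
\]
Thus the read output has no effect as $\delta\to0$.

Consider next the unread output (\ref{lind}), whose jump operators are the $x_i$. By (\ref{moments}), the qubit space and the $n$ planes spanned by $x_i|\pm\rangle$ are mutually orthogonal. We measure which of them is occupied and map it back onto the qubit. Any other outcome has probability $O(\delta^2)$. The resulting Kraus operators, in the basis $|\pm\rangle$, are
\begin{equation}
A_0=1-\delta\,{\rm diag}\left(i\langle\phi+\alpha u\rangle_\pm+\tfrac12\theta_\pm\right),\qquad
A_i=\sqrt{\delta/n}\ {\rm diag}\left(\sqrt{\theta_\pm}\right).
\end{equation}
The potential $\phi$ contributes only a global phase. The coherence is multiplied by $1-\delta(i\alpha\Delta+\Gamma)$, where
\begin{equation}
\Gamma=\tfrac12\left(\sqrt{\theta_+}-\sqrt{\theta_-}\right)^2 .
\end{equation}
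The neglected terms, and their derivatives with respect to the potential, are $O(\delta^{3/2})$ per step and vanish after summation.

We start in $|e\rangle=(|+\rangle+|-\rangle)/\sqrt2$. At $\alpha=0$ the state after each outcome is pure, real and known, so a real rotation returns it to $|e\rangle$. Such rotations commute with the Pauli matrix $Y$. The real part of the averaged state is even in $\alpha$. In the limit $\delta\to0$ that state is therefore $|e\rangle\langle e|+\alpha\sigma Y+O(\alpha^2)$, with
\begin{equation}\label{sigma}
\dot\sigma=\frac\Delta2-\Gamma\sigma .
\end{equation}
A measurement of $Y$ has Fisher information $4\sigma^2$, and its statistics do not depend on $\phi$.

The parameters $\theta_\pm$ may vary in time, since changing them is a unitary control. Write $y=1+\sigma$ and choose
\begin{equation}
\theta_+=\theta(\varepsilon^2y^2),\qquad \theta_-=\theta_+(1-1/y)^2 .
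\end{equation}
Then $\theta_+-\theta_-=\theta_+(2/y-1/y^2)$ and $\Gamma=\theta_+/(2y^2)$. From (\ref{Delta}) and (\ref{sigma}),
\begin{equation}\label{lower}
\frac{d(y^2)}{dt}\ge\theta_++\varepsilon y\,\theta_+(1-\theta_+)-2\varepsilon-C\varepsilon^2y
\ge(1-C\varepsilon)\,Q(\varepsilon^2y^2).
\end{equation}
So $\varepsilon^2\sigma^2$ grows at least as fast as the flow $S_\tau$, up to errors that vanish with $\varepsilon$.

Splittings can be realized too. To split $w$ into values $w_j$ with probabilities $\pi_j$, we measure the qubit with the Kraus operators
\begin{equation}
B_j=\sqrt{\pi_j}\left(|e\rangle\langle e|+\sqrt{w_j/w}\ |e^\perp\rangle\langle e^\perp|\right).
\end{equation}
They are complete because $\sum_j\pi_jw_j=w$. To first order in $\alpha$, outcome $j$ has probability $\pi_j$ and multiplies $\sigma^2$ by $w_j/w$. By induction on the moves, every strategy is matched as $\varepsilon\to0$. Hence, at fixed $\tau$,
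\begin{equation}\label{liminf}
\liminf_{\varepsilon\to0}\varepsilon^2F/4\ge f(\tau).
\end{equation}

\medskip\noindent\emph{Arbitrary protocols.}
For the converse we choose $h$ so that the signal is (\ref{expand}). The read monitoring commutes with the rest of a waiting period, so it can be counted among the controls. By enlarging the memory, all controls can be made isometric.

We represent (\ref{lind}) by jumps, with operators
\begin{equation}
\text{E:}\ \ L_{1,2}=\frac{x\pm\sqrt\varepsilon}{\sqrt2},\qquad\quad
\text{C:}\ \ L_j=x_j .
\end{equation}
The constant shifts cancel in the double commutators. In both cases $\sum_jL_j^2=s+O(\varepsilon)$. We reveal the times and types of all jumps to the experimenter, which can only increase the Fisher information. This is a version of the purification method [25].

For each record of jumps the state is a vector $\tilde\psi(\alpha)$, whose squared norm is the probability density of the record. At $\alpha=0$ put $\psi=\tilde\psi/\|\tilde\psi\|$. Let $\chi$ be $i\partial_\alpha\tilde\psi/\|\tilde\psi\|$ plus the real multiple of $\psi$ that makes ${\rm Re}\langle\psi|\chi\rangle=0$. That addition corresponds to a change of phase and affects no probability. The Cauchy--Schwarz inequality, applied to any final measurement, gives
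\begin{equation}
I\le4\,\mathbb E\,v(T),\qquad v=\|\chi\|^2 .
\end{equation}
The controls leave $v$ unchanged.

Let $\hat\chi=\chi/\sqrt v$; when $v=0$, take $\hat\chi=i\psi$. For a real function $g(x)$ write $\xi(g)={\rm Re}\langle\psi|g|\hat\chi\rangle$, so that $\xi(1)=0$. Define
\[
p_j=\langle\psi|L_j^2|\psi\rangle,\qquad q_j=\langle\hat\chi|L_j^2|\hat\chi\rangle,\qquad c_j=\xi(L_j^2),
\]
and let $p$ and $q$ be the sums of the $p_j$ and $q_j$. Between jumps $\tilde\psi$ evolves with the generator $-i\alpha u-\frac12\sum_jL_j^2$. Jump $j$ occurs at rate $p_j$ and multiplies $\tilde\psi$ by $L_j$. Normalizing, we find
\begin{equation}\label{jump}
\dot v=2\sqrt v\,\xi(u)+v(p-q)\ \text{ between jumps},\qquad
v\to v_j=v\,\frac{p_jq_j-c_j^2}{p_j^2}\ \text{ at jump } j .
\end{equation}
The mean rate of change of $v$ is thus, for any real numbers $k_j$,
\begin{equation}\label{b}
b=2\sqrt v\,\xi(u)-v\sum_j\frac{c_j^2}{p_j}
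\le2\sqrt v\,\xi\Big(u-\sum_jk_jL_j^2\Big)+\sum_jk_j^2p_j .
\end{equation}
The inequality follows by completing the square.

We put $w=\varepsilon^2v$, whose mean rate of change with respect to $\tau$ is also $b$. The $k_j$ will depend on $w$. For $w\ge1$ and $\theta=\theta(w)$, define
\begin{equation}
\text{E:}\ \ \beta=\tfrac12\left[x^3-(2\theta-\theta^2)x\right],\qquad
\text{C:}\ \ \beta=s^2-s+\frac{Q(w)-s}{2\sqrt w}.
\end{equation}
For $w<1$ we use the function $\beta$ that belongs to $w=1$. We claim that
\begin{equation}\label{cert}
s+2\sqrt w\,|\beta(x)|\le Q(w)\qquad(|x|\le1).
\end{equation}
It suffices to check this for $w\ge1$. In E we have $\sqrt w(2\theta-1)=1$ and $Q=\sqrt w\,\theta^2$, so
\[
Q-x^2\pm2\sqrt w\,\beta=\sqrt w\,(x\mp\theta)^2(1\pm x)\ge0 .
\]
In C,
\[
s+2\sqrt w\,\beta=Q-2\sqrt w\,s(1-s),\qquad
s-2\sqrt w\,\beta=2\left[s+\sqrt w\,s(1-s)\right]-Q,
\]
and both are at most $Q$ by (\ref{Q}).

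Up to a constant, $u_1-\beta$ equals $Bx$ in E and $As$ in C, with $A$ and $B$ bounded. We take $k_{1,2}=1\pm\sqrt\varepsilon B/2$ in E, and $k_j=1+\varepsilon A$ in C. Then
\[
u-\sum_jk_jL_j^2=\varepsilon\beta+\text{const}+O(\varepsilon^2),\qquad
\sum_jk_j^2p_j=p+O(\varepsilon).
\]
In E the second relation uses $p_1-p_2=O(\sqrt\varepsilon)$. Hence (\ref{b}) becomes
\[
b\le p+2\sqrt w\,\xi(\beta)+C\varepsilon(1+\sqrt w).
\]

Let $\bar\mu$ be the average of the position distributions of $\psi$ and $\hat\chi$. Then $\xi(\beta)\le\int|\beta|\,d\bar\mu$ and $p=\int s\,d\bar\mu+(p-q)/2+O(\varepsilon)$. By (\ref{cert}),
\begin{equation}\label{sharp}
b\le Q(w)+\frac{p-q}2+C\varepsilon(1+\sqrt w).
\end{equation}
We may instead use the limit of $\beta$ as $w\to\infty$, which obeys $|\beta|\le1/8$ by (\ref{cert}). This gives
\begin{equation}\label{crude}
b\le(1+C\varepsilon)\left(1+\frac{\sqrt w}4\right),\qquad\text{hence}\qquad
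\mathbb E\,w(\tau)\le(1+C\varepsilon)\left(\frac\tau8+\sqrt\tau\right)^2 .
\end{equation}
The second inequality follows from Jensen's inequality and comparison of differential equations. It is the known bound of [18, 20]. The new input is (\ref{sharp}), together with the fact, proved next, that its term $p-q$ cannot be exploited for long.

Fix $\tau$ and $0<\zeta<1$. Let $\tilde V(w,\tau)$ be the average of $V(w+w',\tau+\tau')$ against a smooth density supported in $0<w',\tau'<\zeta$. It is smooth and concave in $w$. It satisfies (\ref{HJ}) everywhere, because $Q$ is nondecreasing. For $0\le\tau'\le\tau$ put
\begin{equation}
Z(w,\tau')=\tilde V(w,\tau-\tau')+\zeta\ln(1+w).
\end{equation}
With constants that may depend on $\tau$ but not on $\zeta$, we have
\begin{gather}
Z(w,\tau)\ge w,\qquad Z(0,0)\le f(\tau)+C\zeta,\qquad 0\le Z_w\le C,\nonumber\\
Z_{\tau'}+QZ_w\le\zeta,\qquad -Z_{ww}\ge\frac{\zeta}{(1+w)^2}.\label{Z}
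\end{gather}

By (\ref{jump}), the mean rate of change of $Z$ along the process is $Z_{\tau'}+bZ_w-J$, where
\begin{equation}
J=\varepsilon^{-2}\sum_jp_j\left[Z(w)+(w_j-w)Z_w(w)-Z(w_j)\right]\ge0
\end{equation}
and $w_j=\varepsilon^2v_j$. Integration of this rate is legitimate, since the jump rates are bounded, $Z$ grows at most linearly and $\mathbb E\,w$ is finite.

Suppose that $w\ge\zeta^2$ and $p>q$. The mean of the $w_j$, with weights $p_j/p$, is at most $wq/p$. The bracket in $J$ is convex in $w_j$ and decreases for $w_j<w$. Using Jensen's inequality, the last bound in (\ref{Z}), and $p\le2$, we obtain
\begin{equation}\label{J}
J\ge\frac{\zeta\,w^2(p-q)^2}{2\varepsilon^2p\,(1+w)^2}\ge\frac{\zeta^5(p-q)^2}{16\varepsilon^2}.
\end{equation}
It follows that $Z_w(p-q)/2-J\le C\varepsilon^2/\zeta^5$. This is also true, trivially, when $p\le q$.

If instead $w<\zeta^2$, then (\ref{crude}) gives $b\le Q(w)+\zeta/4+C\varepsilon$. In every case, therefore,
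\[
Z_{\tau'}+bZ_w-J\le C\left[\zeta+\frac{\varepsilon^2}{\zeta^5}+\varepsilon(1+\sqrt w)\right].
\]
We take expectations, integrate, and bound $\mathbb E\sqrt w$ by (\ref{crude}). For every protocol,
\begin{equation}
\mathbb E\,w(\tau)\le f(\tau)+C\left(\zeta+\varepsilon^2\zeta^{-5}+\varepsilon\right).
\end{equation}
The choice $\zeta=\varepsilon^{1/3}$ gives
\begin{equation}\label{limsup}
\varepsilon^2F/4\le f(\tau)+C\varepsilon^{1/3}.
\end{equation}

Expressions (\ref{liminf}) and (\ref{limsup}) settle the limit at fixed $\tau$. Since $F$ is nondecreasing in $T$ and $f$ is continuous, they also cover sequences along which $\tau$ tends to a finite positive value.

If $\tau\to0$ while $T\to\infty$, then (\ref{lower}) gives $\sigma\ge\sqrt{(1-C\varepsilon)T}-1$. If $\tau\to\infty$, it gives $\varepsilon\sigma\ge(1-C\varepsilon)\tau/8-\varepsilon$. In both cases the result agrees to leading order with (\ref{crude}) and (\ref{asym}). Every sequence has a subsequence of one of these three kinds. Restoring the units, we have proved the following.

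\medskip\noindent\textbf{Theorem.}
\emph{In geometries E and C, with $\Omega$ and $\varepsilon$ given by (\ref{params}) and any efficiency $\eta<1$, the optimal Fisher information obeys (\ref{main}) whenever $a/\lambda\to0$ and $\gamma a^2T\to\infty$. The optimum is attained asymptotically by protocols built on the interferometers (\ref{arms}), whose outcomes do not depend on the unknown Newtonian field.}

\section{Discussion}

For an apparatus near the ground, $l_0\ll\lambda$, we have $|\Omega|=\pi G\rho ma^2/\hbar$, and the theorem reads
\begin{equation}
F\simeq\left(\frac{3\pi G\rho m\lambda}{\hbar\gamma a}\right)^2 f\!\left(\frac{4\gamma a^4T}{9\lambda^2}\right).
\end{equation}
For $\tau\ll1$ this is $(2\pi G\rho ma/\hbar)^2\,T/\gamma$, which does not depend on $\lambda$. For $\tau\gg1$ it is $(\varepsilon\Omega T/4)^2$, which does not depend on $\gamma$. These two limits are instances of the asymptotic theory [13--15]. The curve that joins them is our result.

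Let us compare it with the bound of [19, 20],
\[
\frac{dF}{dT}\le4\min\left(\|\mathfrak a\|+\|\mathfrak b\|\sqrt F\right).
\]
Here $\mathfrak b$ is the signal minus an element of the Lindblad span, $\mathfrak a$ is the quadratic cost of that element, and the minimum runs over the span. In the crossover the minimum requires $\|\mathfrak b\|=O(\varepsilon)$, which forces $\|\mathfrak a\|\ge1-O(\varepsilon)$ in the units of Section 3. Averaging over (\ref{arms}) with $\theta_\pm=1/2$ shows that $\|\mathfrak b\|\ge\varepsilon/8-O(\varepsilon^2)$. The bound thus reduces to $dw/d\tau\le1+\sqrt w/4$, whose solution $w_1$ satisfies
\begin{equation}
\tau=8\sqrt{w_1}-32\ln\left(1+\sqrt{w_1}/4\right).
\end{equation}

Since $\hat Q(w)<1+\sqrt w/4$ for $w>0$, we have $f(\tau)<w_1(\tau)$ for every $\tau>0$. For small $\tau$, $w_1\simeq\tau+\tau^{3/2}/6$, whereas (\ref{asym}) has no term in $\tau^{3/2}$. For large $\tau$, the logarithmic term of $w_1$ is $\tau\ln\tau$, twice the true one.

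The gap arises because the fastest instantaneous growth cannot be sustained. For example, in E let $\psi$ have weight $w/16$ at each of $x=\pm1/\sqrt2$, with $w$ small, and the rest equally at $x=\pm1$. Let $\chi$ point along the part of $x^3\psi$ orthogonal to $\psi$ and $x\psi$, with an admixture of $(x^2-p)\psi$, vanishing with $\varepsilon$, such that $\sqrt v\sum_jc_j=p$. Then (\ref{b}) gives $b\to1+w/16+O(w^2)$, which exceeds $\hat Q=1+w/27$. But this state has $q\simeq p/2$, so each jump changes $v$ by a large factor, and (\ref{J}) rules out using it for long.

The optimal protocol also needs the splittings. By (\ref{asym}), concentrating the information in a random subset of the runs does strictly better at small $\tau$ than the deterministic curve $w_0$.

The parameters suggested in [6] fall inside the crossover. Take $\lambda=10$\,m, $a=1$\,cm, a resolution $\ell=2\,\mu$m and an unread output. Then $\gamma a^2T=5\times10^7$ and $\tau\simeq22.2$. Expression (\ref{bracket}) gives $f\simeq33$, with an uncertainty of about one percent, while $w_1\simeq45$. For one $^{87}$Rb atom, $\rho=2.7$\,g/cm$^3$ and $T=1$\,s, the limiting formula gives $F^{-1/2}\simeq4\times10^4$ per run. Without monitoring, the choice $\theta_+=1$, $\theta_-=0$ gives $F^{-1/2}\simeq1/(|\Omega|T)\simeq13$.

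Monitoring is therefore a cost and not an additional source of sensitivity. Only its unread part enters (\ref{main}), in line with the known benefit of observing the environment [26].

For $N$ distinguishable, independently monitored particles, the theorem holds with $T$ replaced by $NT$. Indeed, one particle and a memory can reproduce their waiting periods in sequence, which gives the upper bound. Taking products of the states $\psi_\pm$ multiplies both $\Delta$ and $\Gamma$ by $N$, which gives the lower bound. With $N=10^6$, the example above gives $F^{-1/2}\simeq0.08$.

The proof used the Yukawa form only through (\ref{expand}). In geometry E it therefore applies also to power--law corrections, such as the $1/r^5$ term mentioned in [6], when the source is at a distance much larger than $a$. One puts $\Omega=a^2u''/2$ and $\varepsilon=2a|u'''|/(3|u''|)$, with derivatives taken with respect to height. The function $f$ is unchanged.

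Finally, we note the limits of the result. It is asymptotic, and does not give the optimum when $\lambda$ is comparable to $a$ or when $\gamma a^2T$ is of order one. It concerns local estimation of $\alpha$ at a given $\lambda$. Geometry E assumes a laterally uniform Newtonian field, an assumption that geometry C removes. Attaining the limit requires fast control and a noiseless memory, which are beyond present matter--wave experiments, and we claim no new experimental bound on $\alpha$. The upper bound does not depend on such control being available, and it constrains every less ideal apparatus within the model.

\end{document}
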